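\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\MS}{\mathcal{M}_{\IS}}
\newcommand{\MP}{\mathcal{M}_{\IP}}
\newcommand{\Hdm}{\mathcal{H}_{\boldsymbol{d}}[m]}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\tr}{^{\mathrm{t}}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}

\title{\bf The Homology of Real Projective Sets\\ from Two Cubical Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

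\begin{document}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
We give a short proof of the theorem of Cucker, Krick and Shub that the
Betti numbers and torsion coefficients of a real projective set can be
computed by a numerically stable algorithm in weak exponential time. Our
algorithm evaluates polynomials on a grid, forms two nested cubical
complexes by thresholding, and returns the image of the homology of the
smaller one in that of the larger. The proof needs no point estimates,
reach, nerves or discriminants. It also lowers the cost from
$(nD\kappa)^{\Oh(n^2)}$ to $(nD\kappa)^{\Oh(n)}$, where $n$ is the
ambient dimension, $D$ the largest degree and $\kappa$ the condition number.

{\bf AMS classification numbers:} 65Y20, 14P25, 65G50.
}\end{quote}

\section{Introduction}

This paper gives an elementary proof, with better bounds, of the main
theorem of Cucker, Krick and Shub~\cite{CKS} on computing the homology of
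a real projective set.

The classical symbolic method for this task, cylindrical algebraic
decomposition, takes time doubly exponential in the number of variables.
Building on the grid method of Cucker and Smale~\cite{CS}, the authors
of~\cite{CKS} found a numerical algorithm whose cost is singly exponential
outside an exponentially small set of inputs. In the language
of~\cite{AL}, it runs in weak exponential time.

Their algorithm covers the zero set by balls. Smale's $\alpha$-theory
shows that the centers are near zeros. A lower bound on the reach of the
zero set and a theorem of Niyogi, Smale and Weinberger~\cite{NSW} show
that the union of the balls has the right homotopy type. The Nerve Theorem
then provides a simplicial complex. The probabilistic analysis rests on a
condition number theorem, a degree bound for the discriminant, and an
estimate for the volume of tubes around hypersurfaces.

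Parts of this argument have since been simplified. B\"urgisser, Cucker and
Lairez~\cite{BCL} streamlined the reach bound and the theory of the
condition number while extending the result to basic semialgebraic sets,
and La Valle and Tonelli-Cueto~\cite{LT} gave a brief derivation of the
reach bound from a criterion of Federer. Together, these papers yield the
simplest earlier proof that we know of. It still passes through the reach,
unions of balls and nerves, as do the extensions to general semialgebraic
sets in~\cite{BCT1,BCT2}.

Most of that work goes into producing a single complex with the right
topology. We avoid it by producing two complexes, neither of which is
required to have the right topology.
\medskip

We keep the setting of~\cite{CKS}. Fix $1\le m\le n$ and degrees
$d_1,\ldots,d_m\ge2$, with maximum $D$. Let $\Hdm$ be the space of systems
$f=(f_1,\ldots,f_m)$ where $f_i\in\R[X_0,\ldots,X_n]$ is a form of degree
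$d_i$. Its dimension $N=\sum_i\binom{n+d_i}{n}$ satisfies
\begin{equation}\label{eq:N}
   \max\{D,\ m+n+1,\ n^2/2\}\le N\le n(D+1)^n .
\end{equation}
The zero sets of $f$ in $\IS^n$ and in $\IP^n(\R)$ are written $\MS$ and
$\MP$. The Weyl norm $\|f\|$ and the condition number $\kappa(f)$ are
recalled in \S\ref{sec:cond}, and $\IS^{N-1}$ is the unit sphere of $\Hdm$
for that norm. The cost of a computation counts arithmetic operations,
square roots and comparisons of real numbers, and bit operations on integers.

\begin{theorem}\label{thm:main}
There is an algorithm that computes the Betti numbers and torsion
coefficients of $\MS$ and of $\MP$ for every nonzero $f\in\Hdm$ with
$\kappa(f)<\infty$, and that satisfies the following.
\begin{description}
\item[(i)] $\cost(f)\le(nD\kappa(f))^{\Oh(n)}$.
\item[(ii)] For $f$ uniformly distributed on $\IS^{N-1}$, the bound
$\cost(f)\le(nD)^{\Oh(n^3)}$ holds with probability at least $1-(nD)^{-n}$.
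\item[(iii)] For the same distribution, the bound
$\cost(f)\le2^{\Oh(N^{3/2})}$ holds with probability at least $1-2^{-N}$.
\item[(iv)] It is numerically stable: in floating-point arithmetic with
variable precision it returns the correct output, within the same cost
bounds, and the finest precision $\e^*$ it uses satisfies
$1/\e^*=\Oh\big(D^2(D+\log N)\,\kappa(f)\big)$.
\end{description}
\end{theorem}

Part~(i) is Proposition~\ref{prop:betti}, parts~(ii) and~(iii) are
contained in Corollary~\ref{cor:prob}, and part~(iv) is
Proposition~\ref{prop:stable}.

\begin{remark}
Theorem~\ref{thm:main} contains~\cite[Theorem~1.1]{CKS}. The bounds there
are $(nD\kappa(f))^{\Oh(n^2)}$ in~(i), the same as ours in~(ii),
$2^{\Oh(N^2)}$ in~(iii), and $(nD\kappa(f)\log N)^{\Oh(1)}$ in~(iv), the
last being stated in~\cite[\S7]{CKS}. Neither algorithm is required to
halt when $\kappa(f)=\infty$. The exponent in~(i) drops because we list
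the cells of a grid, whereas a nerve is built from tuples of up to
$\Oh(n)$ grid points. Unlike~\cite{CKS}, we do not obtain along the way a
complex homotopy equivalent to $\MS$.
\end{remark}

Here is the proof in outline. Let $\|f\|=1$ and
$U_t=\{x\in\IS^n\mid\|f(x)\|\le t\}$. For $t<1/(D\kappa(f))$, the gradient
flow of $\|f(x)\|^2$ retracts $U_t$ onto $\MS$. Thresholding $\|f(x)\|$ at
two levels on a fine grid gives cubical complexes $K$ and $L$ with
\begin{equation}\label{eq:chain}
   \MS\subset K\subset U_{4\delta}\subset L\subset U_{8\delta}.
\end{equation}
If $8\delta<1/(D\kappa(f))$, these inclusions force $H_*(\MS)$ to be the
image of $H_*(K)\to H_*(L)$. To find such a $\delta$, we write
$1/(D\kappa(f))$ as the minimum of a Lipschitz function on
$\IS^n\times\IS^{m-1}$ and evaluate that function on a grid. A union bound
over the same grid gives~(ii) and~(iii). Since all values are needed only
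to within $\delta$, part~(iv) reduces to the accuracy of polynomial
evaluation.

Each of these devices has a precedent. Recovering homology as the image of
a map between nested approximations is due to Robins~\cite{Robins}, Chazal
and Lieutier~\cite{CL}, and Cohen-Steiner, Edelsbrunner and
Harer~\cite{CEH}. Bobrowski, Mukherjee and Taylor~\cite{BMT} apply it to
level sets through a chain like~\eqref{eq:chain}, and D{\l}otko and
Wanner~\cite{DW} compute persistent homology from rigorous cubical
approximations. The retraction is a quantitative form of a theorem of
Durfee~\cite{Durfee}; a version in terms of the condition number, for
semialgebraic sets, is proved in~\cite{BCT1} with Thom's isotopy lemma.
We use instead the gradient argument of {\L}ojasiewicz~\cite{Loj}.
Estimating $\kappa(f)$ by refining a grid comes from~\cite{BCL}. Tail
bounds by means of a net of pairs (point, direction) were obtained for
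$m\ge n$ by Erg\"ur, Paouris and Rojas~\cite{EPR}; see also~\cite{LT}.
Our contribution is to combine these devices so that nothing else is
needed. Beyond calculus, linear algebra and cellular homology, we quote
only the orthogonal invariance of the Weyl norm and the fact that integer
linear algebra takes polynomial time.

Section~\ref{sec:basics} collects the ingredients.
Section~\ref{sec:pair} constructs $K$ and $L$, and Section~\ref{sec:betti}
extracts the homology from them. Random systems are treated in
Section~\ref{sec:random}. Section~\ref{sec:proofs} supplies two proofs
postponed from Section~\ref{sec:basics}, and Section~\ref{sec:stable}
analyzes round-off errors.

\section{The ingredients}\label{sec:basics}

\subsection{The condition number as a minimum}\label{sec:cond}

The Weyl norm of a form $h=\sum_{|\bfa|=d}h_\bfa X^\bfa$ is given by
$\|h\|^2=\sum_\bfa\binom{d}{\bfa}^{-1}h_\bfa^2$, and that of a system by
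$\|f\|^2=\sum_i\|f_i\|^2$. It comes from an inner product that is
invariant under orthogonal changes of variables~\cite[\S16.1]{BC}.

Write $f'(x)$ for the $m\times(n+1)$ Jacobian matrix of $f$, and let
$\Delta=\operatorname{diag}(\sqrt{d_1},\ldots,\sqrt{d_m})$. The condition
number of $f\ne0$ is defined in~\cite{CKS} by
\[
  \kappa(f):=\max_{x\in\IS^n}
  \frac{\|f\|}{\big(\|f'(x)^\dagger\Delta\|^{-2}+\|f(x)\|^2\big)^{1/2}} .
\]
Here $A^\dagger=A\tr(AA\tr)^{-1}$, matrices carry the spectral norm, and
$\|f'(x)^\dagger\Delta\|^{-1}$ is read as $0$ if $f'(x)$ is not
surjective. For surjective $A$ we have
$A^\dagger\Delta=(\Delta^{-1}A)^\dagger$. Hence, in all cases,
$\|f'(x)^\dagger\Delta\|^{-1}$ is the $m$th singular value of
$\Delta^{-1}f'(x)$, which is $\min_{u\in\IS^{m-1}}\|f'(x)\tr\Delta^{-1}u\|$.
For $(x,u)\in\IS^n\times\IS^{m-1}$ we therefore put
\[
  G_f(x,u):=\big(f(x),\,f'(x)\tr\Delta^{-1}u\big),\qquad
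  g(x,u):=\frac{\|G_f(x,u)\|}{D\|f\|},\qquad
  r(x):=\frac{\|f(x)\|}{\|f\|},
\]
and obtain
\begin{equation}\label{eq:rho}
   \rho:=\min_{\IS^n\times\IS^{m-1}}g=\frac1{D\kappa(f)} .
\end{equation}
The next lemma is proved in \S\ref{sec:proof-lip}.

\begin{lemma}\label{lem:lip}
For all $x,y\in\IS^n$ and $u,v\in\IS^{m-1}$ we have $r(x)\le1$,
$g(x,u)\le\sqrt{D+1}/D\le1$, and
\[
  |r(x)-r(y)|\le D\|x-y\|,\qquad
  |g(x,u)-g(y,v)|\le D\big(\|x-y\|+\|u-v\|\big).
\]
\end{lemma}

In particular $\kappa(f)\ge(D+1)^{-1/2}\ge D^{-4/5}$. Thus
$nD\kappa(f)\ge(nD)^{1/5}$, and a bound $(nD\kappa(f))^{\Oh(n)}$ absorbs
any factor $(nD)^{\Oh(n)}$, such as $N$.

\subsection{Sublevel sets and nested approximations}

Let $U_t:=\{x\in\IS^n\mid r(x)\le t\}$, so that $U_0=\MS$. Since
$r(-x)=r(x)$, these sets are {\em symmetric}, that is, invariant under
$x\mapsto-x$. The following is proved in \S\ref{sec:proof-flow}.

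\begin{proposition}\label{prop:flow}
If $0\le t<\rho$, there is a deformation retraction of $U_t$ onto $\MS$
that commutes with $x\mapsto-x$.
\end{proposition}

Homology is always taken with integer coefficients. The next lemma is the
principle from~\cite{Robins,CL,CEH,BMT} mentioned in the Introduction.

\begin{lemma}\label{lem:sandwich}
Let $M\subset K\subset U\subset L\subset U'$ be topological spaces such
that $H_k(M)\to H_k(U)$ and $H_k(M)\to H_k(U')$ are isomorphisms. Then
$H_k(M)$ is isomorphic to the image of $H_k(K)\to H_k(L)$.
\end{lemma}

\begin{proof}
The images of $H_k(M)$, $H_k(K)$ and $H_k(U)$ in $H_k(L)$ form an
increasing chain. The first equals the third, so all three agree. The map
$H_k(M)\to H_k(L)$ is injective because $H_k(M)\to H_k(U')$ factors
through it.
\end{proof}

\subsection{Grids}\label{sec:grids}

Let $\delta\in\{\frac12,\frac14,\frac18,\ldots\}$ and $q:=2nD/\delta$. For
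$0\le p\le n$, the boundary of $[-q,q]^{p+1}$ is a cell complex whose
cells are the unit cubes, of all dimensions, with integer vertices. We
carry this structure to $\IS^p$ by the homeomorphism $\phi(y)=y/\|y\|$.
Cells are always closed, and are stored by their integer coordinates. There
are at most $(4q+1)^{p+1}$ cells, and the set $\mcG^p_\delta\subset\IS^p$
of vertices satisfies
\begin{equation}\label{eq:count}
   |\mcG^p_\delta|\le2(p+1)(2q+1)^p\le2(6q)^p .
\end{equation}

\begin{lemma}\label{lem:grid}
{\bf (i)} If $x$ and $y$ lie in one cell of $\IS^n$, then
$|r(x)-r(y)|\le\delta$.

\noindent{\bf (ii)} Some $(x,u)\in\mcG^n_\delta\times\mcG^{m-1}_\delta$
satisfies $g(x,u)\le\rho+\delta$.
\end{lemma}

\begin{proof}
If $\|y\|,\|z\|\ge q$, then
\[
  \|y-z\|^2=(\|y\|-\|z\|)^2+\|y\|\|z\|\,\|\phi(y)-\phi(z)\|^2
  \ge q^2\|\phi(y)-\phi(z)\|^2 .
\]
So each cell of $\IS^p$ has diameter at most $\sqrt n/q\le\delta/(2D)$.
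Now apply Lemma~\ref{lem:lip}; for~(ii), take vertices of cells containing
the two components of a minimizer of $g$.
\end{proof}

\section{Computing a nested pair of cubical complexes}\label{sec:pair}

In the algorithm below, $\tilde g(x,u)$ and $\tilde r(x)$ may be {\em any}
numbers within $\delta$ of $g(x,u)$ and $r(x)$, for the current value of
$\delta$. With exact arithmetic one takes the values themselves. The slack
is there so that the same proof covers finite precision.

\begin{center}
\begin{minipage}{0.88\hsize}
\hrule\medskip
{\bf Algorithm 1.} {\sf Pair}
\medskip\hrule\medskip
{\bf Input:}\quad $f\in\Hdm$\\
{\bf Preconditions:}\quad $f\neq0$ and $\kappa(f)<\infty$
\medskip\hrule\medskip
{\tt
$\delta:=1$\\
repeat\\
\hspace*{1cm}$\delta:=\delta/2$\\
\hspace*{1cm}compute $\tilde g(x,u)$ for all
   $(x,u)\in\mcG^n_\delta\times\mcG^{m-1}_\delta$\\
until all these values exceed $10\delta$\\
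compute one value $\tilde r(x)=\tilde r(-x)$ for each pair
   $\pm x\in\mcG^n_\delta$\\
$K:=$ the cells of $\IS^n$ with $\tilde r\le2\delta$ at every vertex\\
$L:=$ the cells of $\IS^n$ with $\tilde r\le6\delta$ at every vertex
}
\medskip\hrule\medskip
{\bf Output:}\quad $(K,L,\delta)$\\
{\bf Postconditions:}\quad $K$ and $L$ are symmetric subcomplexes of
$\IS^n$, the inclusions~\eqref{eq:chain} hold, and $8\delta<\rho$.
\medskip\hrule
\end{minipage}
\end{center}

\begin{proposition}\label{prop:pair}
Algorithm {\sf Pair} halts, and its output satisfies the postconditions.
Throughout its execution $\delta\ge1/(22D\kappa(f))$. Its cost and the
number of cells of $L$ are at most $(nD\kappa(f))^{\Oh(n)}$.
\end{proposition}

\begin{proof}
All values $\tilde g$ are at least $\rho-\delta$, so an iteration can fail
the stopping test only if $\rho\le11\delta$. Hence every iteration after
the first has $\delta\ge\rho/22$. So does the first, since $\rho\le1$.
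By~\eqref{eq:rho}, this proves the bound on $\delta$, and the loop ends.
When it does, $g>9\delta$ on the grid, and Lemma~\ref{lem:grid}(ii) gives
$\rho>8\delta$.

Let $K_t$ be the union of the cells with $\tilde r\le t$ at every vertex.
This is a symmetric subcomplex. If $x$ is a point and $y$ a vertex of the
same cell, then $|r(x)-\tilde r(y)|\le2\delta$ by Lemma~\ref{lem:grid}(i).
Therefore
\[
   U_{t-2\delta}\subset K_t\subset U_{t+2\delta}.
\]
Taking $t=2\delta$ and $t=6\delta$ gives~\eqref{eq:chain}.

Finally, $q\le44nD^2\kappa(f)$ in every iteration. There are
$\Oh(\log(nD\kappa(f)))$ iterations, each involves $q^{\Oh(n)}$ cells and
pairs of vertices, and one evaluation of $g$ or $r$ costs $N^{\Oh(1)}$.
The total is $(nD\kappa(f))^{\Oh(n)}$.
\end{proof}

\section{Computing the Betti numbers and torsion coefficients from the pair}
\label{sec:betti}

We use the following classical result; see~\cite{KB},
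\cite[Chapter~5]{Schrijver} and~\cite{Stor}.

\begin{theorem}\label{thm:linalg}
Given an integer matrix $A$, one can compute a basis of the lattice of
integer solutions of $Av=0$, and the Smith normal form of $A$, with a
number of bit operations polynomial in the bit size of $A$.\qed
\end{theorem}

\begin{proposition}\label{prop:betti}
The Betti numbers and torsion coefficients of $\MS$ and of $\MP$ can be
computed with cost $(nD\kappa(f))^{\Oh(n)}$. After the call to {\sf Pair},
the computation uses integers only.
\end{proposition}

\begin{proof}
Run {\sf Pair}. By Propositions~\ref{prop:pair} and~\ref{prop:flow},
Lemma~\ref{lem:sandwich} applies to~\eqref{eq:chain}. The five sets are
symmetric and the retractions commute with $x\mapsto-x$, so the lemma also
applies to the images of these sets in $\IP^n(\R)$. Denoting such images
by a bar, we get
\[
  H_k(\MS)\simeq\operatorname{Im}\big(H_k(K)\to H_k(L)\big),\qquad
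  H_k(\MP)\simeq\operatorname{Im}\big(H_k(\overline K)\to H_k(\overline L)\big).
\]

We compute these groups for $0\le k\le n$ with cellular
chains~\cite[\S2.2]{Hatcher}. Orient each $k$-cube $Q$ by the natural
order of its $k$ coordinate directions. Then
$\partial Q=\sum_{i=1}^k(-1)^{i-1}(Q_i^+-Q_i^-)$, where $Q_i^+$ and
$Q_i^-$ are the upper and lower faces in the $i$th of these directions.
Each cube $Q$ lies in a facet of $[-q,q]^{n+1}$, so it is disjoint from
its antipode $Q^*$. The antipodal map reverses all $k$ directions. Hence
$\overline K\subset\overline L$ are cell complexes, and their chain
complexes are obtained from those of $K\subset L$ by identifying $Q^*$
with $(-1)^kQ$. In both cases the boundary matrices can be written down in
time $(nD\kappa(f))^{\Oh(n)}$. The rest of the procedure is the same for
both pairs, and we describe it for $K\subset L$.

First compute a basis of the lattice of $k$-cycles of $K$. Write its $s$
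elements, as chains of $L$, in the columns of a matrix $Z$. The group we
want is the image of
\[
   \Z^s\to H_k(L),\qquad v\mapsto[Zv].
\]
If $B$ is the matrix of $\partial:C_{k+1}(L)\to C_k(L)$, the kernel of
this map consists of the $v$ such that $Zv+Bw=0$ for some integer vector
$w$. So compute a matrix whose columns are a basis of the integer kernel
of $[Z\ B]$, and let $R$ consist of its first $s$ rows. Our group is
isomorphic to the cokernel of $R$. Its rank is $s-\operatorname{rank}R$,
and its torsion coefficients are the entries greater than $1$ in the Smith
normal form of $R$. We have applied Theorem~\ref{thm:linalg} three times
for each $k$, so the total cost is $(nD\kappa(f))^{\Oh(n)}$.
\end{proof}

\section{On the cost for random systems}\label{sec:random}

In this section $f$ is uniformly distributed on $\IS^{N-1}$. The argument
is a dimension count. The grid on $\IS^n\times\IS^{m-1}$ has of the order
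of $\delta^{-(n+m-1)}$ points, and $G_f$ is small at one of them only if
$n+m$ orthonormal coordinates of $f$ are small.

\begin{lemma}\label{lem:small}
For all $(x,u)\in\IS^n\times\IS^{m-1}$ and $s>0$,
$\ \Prob\{\|G_f(x,u)\|\le s\}\le(Ns)^{n+m}$.
\end{lemma}

\begin{proof}
By orthogonal invariance we may take $x=e_0=(1,0,\ldots,0)$. Among the
coordinates of $G_f(e_0,u)$ are the $k:=n+m$ numbers
\[
  f_i(e_0)\quad(1\le i\le m),\qquad
  \sum_{i=1}^m\frac{u_i}{\sqrt{d_i}}\,
  \frac{\partial f_i}{\partial X_j}(e_0)\quad(1\le j\le n).
\]
They are the Weyl inner products of $f$ with the systems
\begin{equation}\label{eq:ortho}
  (0,\ldots,X_0^{d_i},\ldots,0)\quad(1\le i\le m),\qquad
  \big(u_i\sqrt{d_i}\,X_0^{d_i-1}X_j\big)_{i\le m}\quad(1\le j\le n),
\end{equation}
and these systems are orthonormal. Complete them to an orthonormal basis
of $\Hdm$.

Let $E\subset\IS^{N-1}$ be the event in the statement, and let $\omega_j$
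be the volume of the unit ball $B^j\subset\R^j$. The cone $[0,1]\cdot E$
has volume $\omega_N\Prob(E)$. In our basis it lies in
$[-s,s]^k\times B^{N-k}$. Since $B^j$ contains a double cone of height $1$
over $B^{j-1}$, we have $\omega_j\ge2\omega_{j-1}/j$. Therefore
$\Prob(E)\le(2s)^k\omega_{N-k}/\omega_N\le(2s)^k(N/2)^k$.
\end{proof}

\begin{corollary}\label{cor:prob}
For $0<\eta<1$ we have $\cost(f)\le(N^n/\eta)^{\Oh(n)}$ with probability
at least $1-\eta$. In particular, parts~{\rm(ii)} and~{\rm(iii)} of
Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
Let $A:=(24nD^2N)^{2n}$, and let $\delta$ be the power of $\frac12$ with
$\eta/(2A)<\delta\le\eta/A$. If $\rho\le\delta$, then by
Lemma~\ref{lem:grid}(ii) we have $\|G_f\|\le2D\delta$ at some point of
$\mcG^n_\delta\times\mcG^{m-1}_\delta$. By~\eqref{eq:count} and
Lemma~\ref{lem:small},
\[
  \Prob\{\rho\le\delta\}\le
  4\Big(\frac{12nD}{\delta}\Big)^{n+m-1}(2ND\delta)^{n+m}
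  \le A\delta\le\eta .
\]
Outside this event, $D\kappa(f)=1/\rho<2A/\eta$. As $2nA=N^{\Oh(n)}$
by~\eqref{eq:N}, the first claim follows from Proposition~\ref{prop:betti}.

For $\eta=(nD)^{-n}$ the bound is $(nD)^{\Oh(n^3)}$, because
$N=(nD)^{\Oh(n)}$. For $\eta=2^{-N}$ it is $2^{\Oh(n^2\log N+nN)}$, which
is $2^{\Oh(N^{3/2})}$ because $n^2\le2N$.
\end{proof}

\begin{remark}
This tail estimate is cruder than the one in~\cite[\S5]{CKS}, and it
suffices because of the smaller exponent in Theorem~\ref{thm:main}(i).
Combining~(i) with the estimate of~\cite{CKS} would improve~(ii) to
$(nD)^{\Oh(n^2)}$.
\end{remark}

\section{Postponed proofs}\label{sec:proofs}

The functions $r$ and $g$ do not change when $f$ is scaled, so in this
section we assume $\|f\|=1$.

\subsection{Proof of Lemma~\ref{lem:lip}}\label{sec:proof-lip}

A form $h$ of degree $d$ satisfies
\[
   |h(x)|\le\|h\|\quad\text{for }\|x\|\le1,\qquad\text{and}\qquad
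   \sum_{j=0}^n\Big\|\frac{\partial h}{\partial X_j}\Big\|^2=d^2\|h\|^2 .
\]
The inequality follows from Cauchy--Schwarz and
$\sum_\bfa\binom d\bfa x^{2\bfa}=\|x\|^{2d}$. The identity follows by
summing
$\|\partial h/\partial X_j\|^2=d\sum_\bfa a_j\binom d\bfa^{-1}h_\bfa^2$
over $j$. Apply both to the $f_i$ and their derivatives, and bound
operator norms by Frobenius norms. For all $x$ in the unit ball we get
\begin{equation}\label{eq:derivs}
  \|f(x)\|\le1,\quad\|f'(x)\|\le D,\quad
  \|\Delta^{-1}f'(x)\|\le\sqrt D,\quad\|f''(x)\|\le D(D-1).
\end{equation}
Thus $r\le1$ and $\|G_f\|\le\sqrt{D+1}\le D$. The ball is convex, so the
mean value inequality gives $\|f(x)-f(y)\|\le D\|x-y\|$ and, as
$\|\Delta^{-1}\|\le1$,
\begin{align*}
  \|G_f(x,u)-G_f(y,v)\|
  &\le\|f(x)-f(y)\|+\|f'(x)-f'(y)\|+\|f'(y)\|\,\|u-v\|\\
  &\le D^2\|x-y\|+D\|u-v\| .
\end{align*}
Dividing by $D$ finishes the proof.\qed

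\subsection{Proof of Proposition~\ref{prop:flow}}\label{sec:proof-flow}

We may assume $U_t\ne\emptyset$. Let $P_x$ be the orthogonal projection
onto $x^\perp$. We claim that $P_xf'(x)\tr$ is injective for every
$x\in U_t$. If not, there are $u\in\IS^{m-1}$ and $\lambda\in\R$ with
$f'(x)\tr\Delta^{-1}u=\lambda x$. Euler's formula $f'(x)x=\Delta^2f(x)$
gives $\lambda=\langle u,\Delta f(x)\rangle$, so $|\lambda|\le\sqrt D\,t$.
Then $g(x,u)\le t\sqrt{D+1}/D\le t<\rho$, which
contradicts~\eqref{eq:rho}. This proves the claim. By compactness, there
is a $c>0$ such that $\|P_xf'(x)\tr w\|\ge c\|w\|$ for all $x\in U_t$ and
$w\in\R^m$.

The gradient of $\frac12r^2$ on $\IS^n$ is $V(x)=P_xf'(x)\tr f(x)$. By the
above and~\eqref{eq:derivs},
\[
   c\,r(x)\le\|V(x)\|\le D\,r(x)\qquad(x\in U_t).
\]
Let $\varphi_s$ be the flow of $-V$ on $\IS^n$. Along it,
$\frac{d}{ds}r^2=-2\|V\|^2\le0$. Hence a trajectory starting at $x\in U_t$
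stays in $U_t$, where $\frac{d}{ds}r^2\le-2c^2r^2$. It follows that
\[
   r(\varphi_s(x))\le te^{-cs}\qquad\text{and}\qquad
   \Big\|\frac{d}{ds}\varphi_s(x)\Big\|\le Dte^{-cs}\qquad(s\ge0).
\]
By the second bound, $\varphi_s$ converges uniformly on $U_t$ as
$s\to\infty$. By the first, the limit takes values in $\MS$. So $\varphi$
extends to a continuous map $[0,\infty]\times U_t\to U_t$. It fixes $\MS$
pointwise, since $V=0$ there, and is therefore a deformation retraction.
It commutes with $x\mapsto-x$ because this isometry preserves $r^2$.\qed

\section{On finite precision and stability}\label{sec:stable}

We use the model of~\cite[\S7]{CKS}. At machine precision $\e\le\frac12$,
reading a number, performing an arithmetic operation or taking a square
root introduces a relative error of at most $\e$. The algorithm may change
$\e$ as it runs, and its output must be correct. Stability means that the
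finest precision $\e^*$ it uses has $1/\e^*$ polynomially bounded in the
size and the condition of the input. As in~\cite{CKS}, the final
computation with integer matrices is exact; its bit cost was counted in
Proposition~\ref{prop:betti}.

\begin{proposition}\label{prop:stable}
Let $\ell:=D+\lceil\log_2N\rceil$. There is an absolute constant $C\ge1$
such that, at precision $\e=\delta/(CD\ell)$, the values of $r$ and $g$ at
grid points can be computed to within $\delta$ with $N^{\Oh(1)}$
operations each. With these values Propositions~\ref{prop:pair}
and~\ref{prop:betti} hold as stated, and
\[
   1/\e^*\le22\,CD^2\ell\,\kappa(f).
\]
\end{proposition}

\begin{proof}
We count roundings in the usual way (cf.~\cite[Chapters~3--4]{Higham}),
assuming $D\ell\e\le1$. Say that a computed number {\em carries $j$
roundings} if it is the exact number times $e^\theta$ with
$|\theta|\le2j\e$. A product, quotient or square root carries the
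roundings of its operands and one more. All our sums have at most $N$
terms, and we add them along a balanced binary tree. The result is then
the exact sum of the computed terms, each carrying at most
$\lceil\log_2N\rceil$ further roundings. In particular, a sum of
nonnegative terms that carry $j$ roundings each carries $j+\ell$.

A multinomial coefficient is a quotient of products of at most $D$
integers. Hence $\|f\|$ carries $\Oh(\ell)$ roundings. So do the
coordinates $y_j/\|y\|$ of the grid points $x$ and $u$. Each coordinate of
$G_f(x,u)/\|f\|$ is a sum of at most $N$ terms of the form
\[
   \frac{f_{i,\bfa}\,x^\bfa}{\|f\|}\qquad\text{or}\qquad
   \frac{u_i\,a_j\,f_{i,\bfa}\,x^{\bfa-e_j}}{\sqrt{d_i}\,\|f\|}
   \quad(a_j\ge1).
\]
Such a term has $\Oh(D)$ factors. It therefore carries $\Oh(D\ell)$
roundings, those of the final summation included, and has relative error
$\Oh(D\ell\e)$.

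Replacing every term by its absolute value gives the vector
$G_{|f|}(|x|,|u|)/\|f\|$, where absolute values are taken coefficientwise
and coordinatewise. They preserve the norms of $f$, $x$ and $u$. By
Lemma~\ref{lem:lip}, this vector has norm at most $D$, and its first $m$
coordinates have norm at most $1$. So the vectors $G_f(x,u)/(D\|f\|)$ and
$f(x)/\|f\|$, both of norm at most $1$, are computed with error
$\Oh(D\ell\e)$. Taking their norms adds $\Oh(\ell)$ roundings. The errors
in $g(x,u)$ and $r(x)$ are thus at most $CD\ell\e$ for an absolute
constant $C\ge1$, which proves the first claim.

The only other operations of {\sf Pair} on real numbers are halving
$\delta$ and comparing with $2\delta$, $6\delta$ and $10\delta$. These
numbers have at most three significant bits, so the operations are exact.
Proposition~\ref{prop:pair} was proved for arbitrary errors of size at
most $\delta$. It therefore applies, and its bound
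$\delta\ge1/(22D\kappa(f))$ gives the bound on $\e^*$.
\end{proof}

\begin{remark}
In~\cite[\S7]{CKS}, condition is also measured by $\|f\|/\dist(f,\Sigma)$,
where $\Sigma$ is the set of systems having a zero in $\IS^n$ at which the
Jacobian is not surjective. This quantity is at least $\kappa(f)$, so our
algorithm is stable in that sense too. Indeed, after a rotation $g$
attains its minimum at a point $(e_0,u)$. Let $h$ be the orthogonal
projection of $f$ onto the span of the systems~\eqref{eq:ortho}. Then
$\|h\|\le\|G_f(e_0,u)\|=\|f\|/\kappa(f)$. Of the $n+m+1$ coordinates of
$G_{f-h}(e_0,u)$, all but one vanish by construction, and the remaining
one vanishes by Euler's formula. Hence $f-h\in\Sigma$.
\end{remark}

\end{document}
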